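# Degenerate parabolic SPDEs with spatially rough noise and discontinuous diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and $L^1$-contraction for kinetic solutions of
$$du+\operatorname{div}B(u)\,dt=\operatorname{div}(A(x,u)\nabla u)\,dt+\sum_{k\ge1}g_k(x,u)\,d\beta_k,\qquad u(0)=u_0,\tag{1}$$
on the torus, in any dimension and for $L^1$ data, under one compatibility condition between the moduli of continuity of the coefficients. For $A=A(x)$, including $A=0$, the spatial regularity required of the noise drops from more than $1/2$ of a derivative to $1/4$. For noise that is Lipschitz in $x$, the diffusion may be discontinuous in $u$ and the flux need not be Lipschitz. In all cases the noise need only be $1/2$-Hölder in $u$.

## 1. Introduction

Let $\mathbb T=\mathbb R^N/\mathbb Z^N$ and $T>0$. The $\beta_k$ are independent Brownian motions on a stochastic basis satisfying the usual conditions. We regard $g=(g_k)$ as $\ell^2$-valued.

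### Known results

Hofmanová [H] proved well-posedness and $L^1$-contraction for smooth $A=A(x)\ge0$, extending the hyperbolic theory of Debussche and Vovelle [DV]. She assumes that $B\in C^1$ has a derivative of polynomial growth, that $u_0$ has all moments, and that $g$ is Lipschitz in $x$ and Hölder of exponent $>1/2$ in $u$. The strongest later results that I know are the following.

- Debussche, Hofmanová and Vovelle [DHV] treat $A=A(u)$ with $\sqrt A$ bounded and Hölder of exponent $>1/2$. See [BVW] for the isotropic case.
- Gess and Hofmanová [GH] allow $L^1$ data and remove the growth conditions. They assume $B\in C^2$, $A\in C^1$, $\sqrt A$ locally Hölder of exponent $>1/2$, and $g$ Lipschitz. Their existence theorem also needs a nondegeneracy condition.
- Karlsen and Storrøsten [KS] treat $A=0$ on $\mathbb R^N$, with $g$ Lipschitz in $u$ and Hölder of exponent $>1/2$ in $x$.
- Dareiotis, Gerencsér and Gess [DGG] treat porous medium equations of order $m>1$, with $g$ Hölder of exponent $>1/\min(m,2)$ in $x$ and $>1/2$ in $u$. They reach the exponent $1/2$ in $u$ when $g$ does not depend on $x$.
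- Chen and Pang [CPa] allow an $x$-dependent flux, with $g=g(u)$ and $\sqrt{A(u)}$ both Hölder of exponent $>1/2$.

Other methods allow rougher noise under special structure, such as uniform parabolicity, monotonicity in $H^{-1}$, or a one-dimensional Hamilton–Jacobi formulation. No such structure is assumed here.

### The result

We assume the following.

**(H1)** $B:\mathbb R\to\mathbb R^N$ is continuous.

**(H2)** $A=\sigma\sigma^{\mathsf T}$ with $\sigma(x,\xi)=V(x)S(\xi)$. Here $V\in H^1(\mathbb T;\mathbb R^{N\times J})$, and $S:\mathbb R\to\mathbb R^{J\times d}$ is Borel and locally bounded. Since $J$ is arbitrary, this covers every finite sum $\sigma=\sum_j s_j(\xi)V_j(x)$.

**(H3)** $g$ is Borel, and $|g(x,\xi)|^2\le\lambda(x)+L\xi^2$ with $\lambda\in L^1(\mathbb T)$. For each $R$,
$$|g(x,\xi)-g(x,\zeta)|^2\le L_R|\xi-\zeta|\qquad(|\xi|,|\zeta|\le R).$$

Define
$$\omega_B^R(\delta)=\sup_{|\xi|\le R,\ |a|\le\delta}|B(\xi+a)+B(\xi-a)-2B(\xi)|,$$
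$$\omega_S^R(\delta)=\sup_{|a|\le\delta}\|S(\cdot+a)-S\|_{L^2(-R,R)},$$
$$\omega_g^R(\tau)^2=\sup_{|z|\le\tau}\int_{\mathbb T}\sup_{|\xi|\le R}|g(x+z,\xi)-g(x,\xi)|^2\,dx .$$

**(C)** For each $R$ there are positive sequences $\tau_n,\delta_n\to0$ such that
$$\omega_g^R(\tau_n)^2=O(\delta_n),\qquad \omega_S^R(\delta_n)=O(\tau_n),\qquad \omega_B^R(\delta_n)=o(\tau_n).$$

Solutions are defined in Section 2.

**Theorem.** Assume (H1)–(H3) and (C). Let $u_0\in L^1(\Omega;L^1(\mathbb T))$ be $\mathcal F_0$-measurable.

1. Equation (1) has a unique kinetic solution $u$ on the given stochastic basis. It has a version with paths in $C([0,T];L^1(\mathbb T))$. Every generalized (measure-valued) kinetic solution equals $1_{u>\xi}$.
2. For any two solutions and any stopping time $\theta\le T$,
$$\mathbb E\|(u_1(\theta)-u_2(\theta))^+\|_{L^1}\le \mathbb E\|(u_{1,0}-u_{2,0})^+\|_{L^1}.$$
3. If $\lambda$ is bounded and $p\ge2$, then $u$ and its kinetic measure $m$ satisfy
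$$\mathbb E\sup_{t\le T}\|u(t)\|_{L^p}^p+\mathbb E\int(1+\xi^2)^{(p-2)/2}\,dm\le C\big(1+\mathbb E\|u_0\|_{L^p}^p\big).$$

### What is new

Condition (C) holds in each of the following cases. Regularity in $\xi$ is only required locally.

| | Noise in $x$ | Flux | Diffusion in $u$ | Choice of $\delta$ |
|---|---|---|---|---|
| (a) | $\omega_g=o(\tau^{1/4})$ | $C^{1,1}$ | $S$ constant | $\omega_g(\tau)^2+\tau$ |
| (b) | $\omega_g=O(\tau^{1/2})$ | $C^1$ | $S\in H^1$ | $\tau$ |
| (c) | $\omega_g=O(\tau)$ | $C^{0,s}$, $s>1/2$ | $\omega_S=O(\delta^{1/2})$ | $\tau^2$ |
| (d) | independent of $x$ | continuous | $S$ bounded | small enough |

More generally, suppose $\omega_g=O(\tau^\kappa)$, $\omega_B=O(\delta^s)$ and $\omega_S=O(\delta^\gamma)$. Then (C) holds if $2\kappa s>1$ and $2\kappa\gamma\ge1$.

- Case (a) is the equation of [H]. To my knowledge it is new even for $A=0$ and additive noise $\Phi\,dW$. It then suffices that $\Phi$ be Hilbert–Schmidt into $H^{1/4}(\mathbb T)$, since Parseval's identity and dominated convergence give $\omega_g=o(\tau^{1/4})$.
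- Cases (a) and (b) allow discontinuous noise such as $1_D(x)\sqrt{|u|}\,d\beta$, with $D$ of finite perimeter.
- Case (c) contains the main theorem of [H], because the square root of a smooth $A\ge0$ is Lipschitz. It also covers the coefficients of [DHV] and [GH], without a nondegeneracy condition. It allows $S$ in $C^{1/2}$, $H^{1/2}$ or $BV$. In particular it covers the Stefan problem with convection and nonlinear $x$-dependent noise.
- For porous medium equations, $\gamma=\min(m/2,1)$ if $m\ne2$, and any $\gamma<1$ works if $m=2$. We recover the range of $\kappa$ in [DGG], add its endpoint for $m\neq2$, and allow the exponent $1/2$ in $u$ at the same time.
- Measure-valued solutions are covered. The introduction of [H] regards this approach as unavailable in the parabolic case.

The exponent $1/2$ in $u$ cannot be lowered. Indeed, spatially constant solutions include those of Girsanov's equation $du=|u|^\alpha d\beta$, for which uniqueness fails when $0<\alpha<1/2$ [Gi]. I do not know whether the exponent $1/4$ is optimal, and I do not treat $x$-dependent fluxes.

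### Method and credit

We use the stochastic doubling of variables of [DV], the treatment of parabolic dissipation of Chen and Perthame [CPe], and the decay condition at infinity of [GH]. We also use commutators as in [DL, LBL, H] and the averaging over scales of Yamada and Watanabe [YW]. There are three new ingredients.

1. With an even kernel, the flux error is controlled by *second* differences of $B$. For smooth $B$ it has size $\delta^2/\tau$, whereas the usual bound is $\delta/\tau$ (Lemma 2).
2. The level functions of a kinetic function form a totally bounded subset of $L^1(\mathbb T)$. This makes the diffusion error vanish even at the critical scaling (Lemma 3).
3. The chain rule and the parabolic dissipation can be encoded in inequalities that are linear in the kinetic unknowns. Existence then needs no spatial compactness (Section 6).

## 2. Solutions

The operators $\nabla$ and $\operatorname{div}$ act in $x$. Let $\mathcal O=[0,T]\times\mathbb T\times\mathbb R$.

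Let $\nu_{t,x}$ be random probability measures on $\mathbb R$ such that $f(t,x,\xi)=\nu_{t,x}((\xi,\infty))$ is jointly measurable, with the predictable $\sigma$-algebra in $(\omega,t)$. We write
$$\bar f=1-f,\qquad \langle f(t),\varphi\rangle=\iint f\varphi\,dx\,d\xi,\qquad \nu_t(\varphi)=\iint\varphi\,d\nu_{t,x}\,dx .$$
The symbol $\nu$ also denotes the random measure $\nu_{t,x}(d\xi)\,dx\,dt$ on $\mathcal O$. For $\varphi\in C_c^\infty(\mathbb T\times\mathbb R)$ set
$$\mathcal L_t\varphi=\nu_t(B\cdot\nabla\varphi)-\langle f(t),B\cdot\partial_\xi\nabla\varphi\rangle+\langle f(t),\operatorname{div}(A\nabla\varphi)\rangle+\tfrac12\nu_t(|g|^2\partial_\xi\varphi).$$
If $B\in C^1$, the first two terms add up to $\langle f(t),B'\cdot\nabla\varphi\rangle$.

**Definition.** The function $f$ is a *generalized kinetic solution* if there are a random nonnegative Radon measure $m$ on $\mathcal O$ and a measurable $h:\Omega\times\mathcal O\to\mathbb R^d$ with the following properties.

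(i) $\mathbb E\,\nu(|\xi|)<\infty$. Moreover, $\mathbb E\,m(\{|\xi|\le R\})$ is finite and is $o(R)$ as $R\to\infty$.

(ii) Almost surely $|h|^2\nu\le m$. For every $\phi\in C_c^\infty(\mathbb T\times\mathbb R;\mathbb R^d)$ and a.e. $(\omega,t)$,
$$\langle f(t),\operatorname{div}(\sigma\phi)\rangle=-\nu_t(h\cdot\phi).\tag{2}$$

(iii) With $f_0=1_{u_0>\xi}$, for every $\varphi\in C_c^\infty(\mathbb T\times\mathbb R)$ and a.e. $(\omega,t)$,
$$\langle f(t),\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\mathcal L_s\varphi\,ds+\sum_k\int_0^t\nu_s(g_k\varphi)\,d\beta_k-m(1_{[0,t]}\partial_\xi\varphi).\tag{3}$$

If $f=1_{u>\xi}$, we call $u$ a *kinetic solution*.

For $A=A(u)$ this is the notion of [GH], and (2) is their chain rule. In the setting of [H], the condition $\sigma^{\mathsf T}\nabla u\in L^2$ implies (2) with $h=\sigma^{\mathsf T}\nabla u$, by the commutator lemma of [DL]. Conversely, in that setting (2) and part 3 of the Theorem give $\sigma^{\mathsf T}\nabla u=h(\cdot,u)\in L^2$, on letting the $\xi$-cutoff in $\phi$ tend to $1$. Predictability of $m$ turns out to be automatic (Section 5).

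**A càdlàg version.** We may discard the mass of $m$ at $t=T$. The right side of (3) is then càdlàg, and continuous at $T$. The $[0,1]$-valued functions on $\mathbb T\times\mathbb R$ that are nonincreasing in $\xi$ form a weak-* compact metrizable set.

Applying (3) to a countable dense family of test functions therefore gives a weak-* càdlàg process $f^+$ in this set. It equals $f$ for a.e. $t$ and satisfies (3) for all $t$. It is adapted, because for $t<T$ it is the limit of the averages of $f$ over $[t,t+\epsilon]$. We write $f^-$ for its left limits, with $f^-(0)=f_0$.

**Cutoffs.** For $R\ge4$ fix a smooth $K_R:\mathbb R\to[0,1]$ that equals $1$ for $|\xi|\le 5R/4$, vanishes for $|\xi|\ge7R/4$, and satisfies $|K_R'|\le3/R$. By (i) and (H3),
$$\epsilon_R:=\frac3R\,\mathbb E\,(m+|g|^2\nu)(\{R\le|\xi|\le2R\})\longrightarrow0\qquad(R\to\infty).\tag{4}$$
Indeed, the contribution of $g$ is at most $3T\|\lambda\|_{L^1}/R+6L\,\mathbb E\,\nu(|\xi|1_{|\xi|\ge R})$.

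## 3. Doubling of variables

Let $f_1,f_2$ be generalized kinetic solutions. Put
$$F(s)=f_1(s,x,\xi)\bar f_2(s,y,\zeta),\qquad \pi_s=\nu^1_s\otimes\nu^2_s,$$
and define $F^\pm$ and $F_0$ in the same way. Double brackets denote integration in $(x,\xi,y,\zeta)$.

Let $\varrho=\varrho_\tau$ be a standard mollifier supported in $|z|\le\tau<1/2$. Let $\psi$ be a smooth **even** probability density supported in $[-\Delta,\Delta]$, with $\Delta\le1$. Set
$$\Psi(\xi,\zeta)=\psi(\xi-\zeta)K_R\Big(\frac{\xi+\zeta}2\Big),\qquad \alpha=\varrho(x-y)\Psi(\xi,\zeta).$$
On the support of $\Psi$ we have $|\xi|,|\zeta|\le2R$.

**Lemma 1.** For every stopping time $\theta\le T$,
$$\mathbb E\langle\!\langle F^\pm(\theta),\alpha\rangle\!\rangle\le\mathbb E\langle\!\langle F_0,\alpha\rangle\!\rangle+\mathbb E\int_0^\theta(\mathcal I+\mathcal D+\mathcal N)\,ds+\epsilon_R^1+\epsilon_R^2,$$
where
$$\begin{aligned}
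\mathcal I&=\langle\!\langle F,\Psi\,(B'(\xi)-B'(\zeta))\cdot\nabla\varrho(x-y)\rangle\!\rangle,\\
\mathcal D&=\langle\!\langle F,\operatorname{div}_x(A(x,\xi)\nabla_x\alpha)+\operatorname{div}_y(A(y,\zeta)\nabla_y\alpha)\rangle\!\rangle-\pi_s\big(\alpha(|h_1|^2+|h_2|^2)\big),\\
\mathcal N&=\tfrac12\pi_s\big(\alpha\,|g(x,\xi)-g(y,\zeta)|^2\big).
\end{aligned}$$
If $B$ is only continuous, $\mathcal I$ is understood after integration by parts in $\xi$ and $\zeta$, as in $\mathcal L$. It is then continuous under locally uniform convergence of $B$.

*Proof.* Apply Itô's product rule to $\langle f_1^+,\varphi_1\rangle\langle\bar f_2^+,\varphi_2\rangle$. We work on $[0,\theta]$ for the sign $+$ and on $[0,\theta)$ for the sign $-$. The stochastic integrals are continuous and have bounded integrands, so they have mean zero.

Every remaining term is continuous in $\varphi_1\otimes\varphi_2$ for the $C^2$ norm, when supports lie in a fixed compact set. The identity in expectation therefore extends to $\alpha$. It contains $\mathcal I$, the first part of $\mathcal D$, the covariation $-\pi_s(\alpha\,g(x,\xi)\cdot g(y,\zeta))$, and
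$$-\int\langle\bar f_2^+,\partial_\xi\alpha\rangle_{y,\zeta}\,d\mu_1+\int\langle f_1^-,\partial_\zeta\alpha\rangle_{x,\xi}\,d\mu_2,\qquad \mu_i=m_i-\tfrac12|g|^2\nu^i.\tag{5}$$
The use of $\bar f_2^+$ in the first integral accounts for simultaneous jumps.

We have $(\partial_\xi+\partial_\zeta)\alpha=\varrho\psi K_R'$, which is supported in $R\le|\xi|,|\zeta|\le2R$. Up to an error of expectation at most $\epsilon_R^1+\epsilon_R^2$, expression (5) thus equals
$$\int\langle\bar f_2^+,\partial_\zeta\alpha\rangle_{y,\zeta}\,d\mu_1+\int\langle f_1^-,-\partial_\xi\alpha\rangle_{x,\xi}\,d\mu_2 .$$
Both integrands are nonpositive everywhere, by monotonicity in the kinetic variable. Replacing $m_i$ by $|h_i|^2\nu^i$ can therefore only increase the expression.

For a.e. $s$ the two integrands equal $-\nu^2_s(\alpha)$ and $-\nu^1_s(\alpha)$. This produces the second part of $\mathcal D$, together with $\frac12\pi_s(\alpha(|g(x,\xi)|^2+|g(y,\zeta)|^2))$. The latter combines with the covariation to give $\mathcal N$. ∎

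## 4. The flux and diffusion errors

**Lemma 2.** $|\mathcal I|\le C\tau^{-1}\omega_B^{2R+1}(\Delta)$, where $C$ depends only on the profile of the spatial mollifier.

*Proof.* First let $B$ be smooth. Then $\mathcal I=\int\nabla\varrho(x-y)\cdot Q(u,v)\,d\pi_s(x,u,y,v)$, where
$$Q(u,v)=\int_{\xi<u}\int_{\zeta>v}\Psi(\xi,\zeta)\,(B'(\xi)-B'(\zeta))\,d\zeta\,d\xi .$$
Put $a=\xi-\zeta$, $c=(\xi+\zeta)/2$ and $B_a(c)=B(c+a/2)-B(c-a/2)$. Let $I_a=\{c:v+a/2<c<u-a/2\}$, which may be empty. Then
$$Q(u,v)=\int_{\mathbb R}\psi(a)\int_{I_a}K_RB_a'\,dc\,da .$$
The density $\psi$ is even, $B_{-a}=-B_a$, and $I_a\subset I_{-a}$ for $a>0$. Hence
$$Q(u,v)=-\int_0^\Delta\psi(a)\int_{I_{-a}\setminus I_a}K_RB_a'\,dc\,da.\tag{6}$$
The set $I_{-a}\setminus I_a$ is a union of at most two intervals of length at most $a$. This remains true if $I_a$ is empty, since then $|I_{-a}|\le2a$.

Consider one of these intervals, with endpoints $c_0<c_1$, and suppose that it meets the support of $K_R$. It then lies in $[-2R,2R]$. For $c\in[c_0,c_1]$ put $l=c-c_0\le a$ and $\bar c=(c+c_0)/2$. Then
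$$B_a(c)-B_a(c_0)=\Big[B\big(\bar c+\tfrac{a+l}2\big)+B\big(\bar c-\tfrac{a+l}2\big)\Big]-\Big[B\big(\bar c+\tfrac{a-l}2\big)+B\big(\bar c-\tfrac{a-l}2\big)\Big].$$
Subtracting $2B(\bar c)$ from both brackets gives $|B_a(c)-B_a(c_0)|\le2\omega_B^{2R}(\Delta)$. Integration by parts now yields
$$\Big|\int_{c_0}^{c_1}K_RB_a'\,dc\Big|\le(1+a\|K_R'\|_\infty)\,2\omega_B^{2R}(\Delta)\le4\omega_B^{2R}(\Delta).$$
By (6), $|Q|\le4\omega_B^{2R}(\Delta)$. Since $\|\nabla\varrho\|_{L^1}\le C/\tau$, the claim follows for smooth $B$.

For continuous $B$, apply this to mollifications $B^\epsilon$. They satisfy $\omega_{B^\epsilon}^{2R}\le\omega_B^{2R+1}$, so we may let $\epsilon\to0$. ∎

**Lemma 3.** Fix $R$. Let $(\tau_n,\psi_n,\Delta_n)$ be as in Section 3, with $\tau_n\to0$ and $\omega_S^{2R}(\Delta_n)=O(\tau_n)$. Then $\mathbb E\int_0^T\max(\mathcal D,0)\,ds\to0$.

*Proof.* We omit the index $n$. Outside a null set of $(\omega,s)$, each $h_i$ is locally square integrable for $\nu^i_s$, and (2) holds for all test functions.

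**Step 1: completing the square.** For $p\in\mathbb R^J$ define
$$X_p\phi=V(x)p\cdot\nabla_x\phi,\qquad \hat X_p\phi=\operatorname{div}_x(V(x)p\,\phi).$$
Define $Y_p$ and $\hat Y_p$ in the same way in the variable $y$. Let $p$ and $q$ be the $k$-th columns of $S(\xi)$ and $S(\zeta)$, and put $e=p-q$.

Apply (2) to both solutions, first for product test functions and then by density. This gives
$$\langle\!\langle F,\hat X_p\hat Y_q\alpha\rangle\!\rangle=-\pi_s(\alpha\,h_{1,k}h_{2,k}).$$
Since $|h_1|^2+|h_2|^2\ge2h_1\cdot h_2$, we obtain
$$\mathcal D\le\sum_{k=1}^d\langle\!\langle F,\Psi P\rangle\!\rangle,\qquad P=(\hat X_pX_p+\hat Y_qY_q+2\hat X_p\hat Y_q)\varrho(x-y).$$

Fix $k$. For $U\in H^1(\mathbb T;\mathbb R^{N\times J})$ introduce the commutator kernels
$$\begin{aligned}
r_q^U&=(U(x)-U(y))q\cdot\nabla\varrho(x-y)+\operatorname{div}(Uq)(y)\,\varrho(x-y),\\
\tilde r_p^U&=(U(x)-U(y))p\cdot\nabla\varrho(x-y)+\operatorname{div}(Up)(x)\,\varrho(x-y).
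\end{aligned}$$
They satisfy $\int r_q^U\,dy=0$ and $\int\tilde r_p^U\,dx=0$. Also $r_q^V=(X_q+\hat Y_q)\varrho$ and $\tilde r_p^V=(\hat X_p+Y_p)\varrho$.

Choose a smooth $U$ and put $Z=V-U$. Then
$$P=\hat X_pr_q^Z+\hat Y_q\tilde r_p^Z+P^U,\qquad P^U=\hat X_pr_q^U+\hat Y_q\tilde r_p^U+(\hat X_pX_e-\hat Y_qY_e)\varrho.\tag{7}$$

**Step 2: the terms containing $Z$.** Let
$$\phi(x,\xi)=\iint\bar f_2(s,y,\zeta)\,\Psi(\xi,\zeta)\,r^Z_{q(\zeta)}(x,y)\,dy\,d\zeta .$$
This is a finite sum of smooth compactly supported functions multiplied by $H^1$ functions of $x$. By approximation in $H^1$, it is admissible in (2). Hence
$$\langle\!\langle F,\Psi\hat X_pr_q^Z\rangle\!\rangle=-\nu_s^1(h_{1,k}\phi).$$
Moreover,
$$\sup_\xi|\phi(x,\xi)|\le C_R\int\Big(|Z(x)-Z(x-z)|\,|\nabla\varrho(z)|+|\nabla Z(x-z)|\,\varrho(z)\Big)dz .$$
The right side has $L^2(\mathbb T)$ norm at most $C_R\|\nabla Z\|_{L^2}$. The other term is symmetric. By Cauchy–Schwarz,
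$$\mathbb E\int_0^T\big|\langle\!\langle F,\Psi(\hat X_pr_q^Z+\hat Y_q\tilde r_p^Z)\rangle\!\rangle\big|\,ds\le C_{R,T}\|\nabla Z\|_{L^2}\sum_{i=1}^2\big(\mathbb E\,m_i(\{|\xi|\le2R\})\big)^{1/2}.\tag{8}$$
This bound is uniform in $n$.

**Step 3: the size of $P^U$.** After substituting $p=q+e$, the kernel $P^U$ is a quadratic form in $w=(q,e/\tau)\in\mathbb R^{2J}$. Denote it by $P_\tau[w](x,y)$. Put
$$\ell=|V|+|\nabla V|\in L^2(\mathbb T),\qquad \Lambda=1+\ell(x)+\ell(y)+\frac{|V(x)-V(y)|}{\tau}.$$
We claim that for $|w|\le1$, so that $|q|\le1$ and $|e|\le\tau$,
$$|P_\tau[w]|\le C_U\,\tau^{-N}1_{|x-y|\le\tau}\,\Lambda^2.\tag{9}$$

Write $r=r_q^U$ and $\tilde r=\tilde r_q^U$. Since $U$ is smooth, both are $O(\tau^{-N})$ and their gradients are $O(\tau^{-N-1})$. Both $(\nabla_x+\nabla_y)r$ and $\nabla_y(\tilde r-r)$ are $O(\tau^{-N})$, and hence so is $\nabla_xr+\nabla_y\tilde r$. Therefore
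$$\begin{aligned}\hat X_qr+\hat Y_q\tilde r={}&V(x)q\cdot(\nabla_xr+\nabla_y\tilde r)+(V(y)-V(x))q\cdot\nabla_y\tilde r\\&+\operatorname{div}(Vq)(x)\,r+\operatorname{div}(Vq)(y)\,\tilde r\end{aligned}$$
is $O(\tau^{-N}\Lambda)$. The rest of $P_\tau[w]$ is
$$\hat X_er_q^U+\hat Y_q\tilde r_e^U+\hat X_eX_e\varrho+(\hat X_qX_e-\hat Y_qY_e)\varrho .$$
The first two terms are $O(|e|\tau^{-N-1}\Lambda)$, and the third is $O(|e|^2\tau^{-N-2}\Lambda^2)$. The last one equals
$$\big[(Vq\otimes Ve)(x)-(Vq\otimes Ve)(y)\big]:D^2\varrho+O(|e|\tau^{-N-1}\Lambda^2),$$
and the bracket is $O(|e|\tau\Lambda^2)$. This proves (9).

**Step 4: $P^U$ is negligible.** For measurable $\phi_1,\phi_2:\mathbb T\to[0,1]$ put
$$\mathcal E_\tau(\phi_1,\phi_2)=\sup_{|w|\le1}\Big|\iint\phi_1(x)\phi_2(y)P_\tau[w]\,dx\,dy\Big| .$$
For $|z|\le\tau$ we have $|V(x)-V(x-z)|/\tau\le\int_0^1\ell(x-tz)\,dt$. By Jensen's inequality, the functions $x\mapsto\Lambda(x,x-z)^2$ are therefore uniformly integrable, uniformly in $\tau$ and $|z|\le\tau$. By (9), the maps $\mathcal E_\tau$ are uniformly bounded and uniformly equicontinuous for the $L^1$ distance.

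Suppose that $\phi_1,\phi_2$ are smooth and $|w|\le1$. Integration by parts gives
$$\iint\phi_1\phi_2\,\hat X_pr_q^U=-\iint X_p\phi_1(x)\,r_q^U(x,y)\,(\phi_2(y)-\phi_2(x))\,dx\,dy=O(\tau),$$
$$\iint\phi_1\phi_2\,\hat X_pX_e\varrho=-\int X_p\phi_1\;X_e(\varrho*\phi_2)\,dx=O(\tau).$$
The other two terms of $P^U$ in (7) are symmetric. So $\mathcal E_\tau\to0$ on smooth pairs. By equicontinuity, $\mathcal E_\tau\to0$ uniformly on totally bounded sets.

Now fix $(\omega,s)$. Monotonicity in $\xi$ gives
$$\|f_i(s,\cdot,\xi)-f_i(s,\cdot,\xi')\|_{L^1}=\Big|\int f_i(s,x,\xi)\,dx-\int f_i(s,x,\xi')\,dx\Big| .$$
Thus $\{f_i(s,\cdot,\xi):\xi\in\mathbb R\}$ is isometric to a subset of $[0,1]$, and so it is totally bounded. Furthermore,
$$|\langle\!\langle F,\Psi P^U\rangle\!\rangle|\le\sup_{\xi,\zeta}\mathcal E_\tau\big(f_1(s,\cdot,\xi),\bar f_2(s,\cdot,\zeta)\big)\iint\Psi\,|w|^2\,d\xi\,d\zeta .$$
The last integral is at most $C_R+\tau^{-2}\omega_S^{2R}(\Delta)^2$, which is bounded by assumption. Hence the left side is bounded and tends to $0$ for each $(\omega,s)$.

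Dominated convergence and (8) give
$$\limsup_n\mathbb E\int_0^T\max(\mathcal D,0)\,ds\le C\|\nabla(V-U)\|_{L^2},$$
with $C$ independent of $U$. Let $U\to V$ in $H^1$. ∎

## 5. Comparison, reduction and continuity

**Proposition 4.** For generalized kinetic solutions $f_1,f_2$ and any stopping time $\theta\le T$,
$$\mathbb E\iint f_1^\pm(\theta)\bar f_2^\pm(\theta)\,dx\,d\xi\le\mathbb E\|(u_{1,0}-u_{2,0})^+\|_{L^1}.$$

*Proof.* Fix $R\ge4$ and an integer $M\ge1$. Take $\tau_n,\delta_n$ from (C) for the radius $3R$. Let $\psi^0$ be a smooth even probability density supported in $1/2<|a|<1$. Set
$$\psi_n(a)=\frac1M\sum_{j=1}^M\frac1{2^j\delta_n}\psi^0\Big(\frac a{2^j\delta_n}\Big),\qquad \Delta_n=2^M\delta_n .$$
The summands have disjoint supports. Hence $\psi_n\le C/(M\delta_n)$ and $|a|\psi_n(a)\le C/M$. By (H3), on the support of $\Psi$,
$$\tfrac12|g(x,\xi)-g(y,\zeta)|^2\le|g(x,\xi)-g(y,\xi)|^2+L_{2R}|\xi-\zeta| .$$
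It follows that
$$\mathcal N\le\frac CM\Big(\frac{\omega_g^{3R}(\tau_n)^2}{\delta_n}+L_{2R}\Big)\le\frac{C_R}M,$$
with $C_R$ independent of $n$ and $M$.

A first difference of step $ja$ is a sum of $j$ translated first differences of step $a$. A second difference of step $ja$ is a sum of $j^2$ translated second differences of step $a$. So for large $n$,
$$\omega_S^{2R}(\Delta_n)\le2^M\omega_S^{3R}(\delta_n)=O(\tau_n),\qquad \omega_B^{2R+1}(\Delta_n)\le4^M\omega_B^{3R}(\delta_n)=o(\tau_n).$$
Let $n\to\infty$ in Lemma 1, using Lemmas 2 and 3. The kernels $\varrho_{\tau_n}\psi_n$ form an approximate identity, so
$$\mathbb E\iint K_Rf_1^\pm(\theta)\bar f_2^\pm(\theta)\,dx\,d\xi\le\mathbb E\|(u_{1,0}-u_{2,0})^+\|_{L^1}+\frac{C_RT}M+\epsilon_R^1+\epsilon_R^2 .$$
Let $M\to\infty$, and then let $R\to\infty$ using (4). ∎

**Proposition 5.** Every generalized kinetic solution has the form $1_{u>\xi}$, where $u$ is adapted, $u(0)=u_0$, and $u\in C([0,T];L^1(\mathbb T))$ almost surely.

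*Proof.* Take $f_1=f_2=f$ in Proposition 4. For each stopping time $\theta\le T$, almost surely both $f^+(\theta)$ and $f^-(\theta)$ take only the values $0$ and $1$.

The process $\iint f^+(1-f^+)\,dx\,d\xi$ is optional, being a Borel function of a càdlàg adapted process. By the optional section theorem it vanishes identically, almost surely. Thus $f^+(t)=1_{u(t)>\xi}$ for all $t$, where for the moment $u(t,x)\in[-\infty,\infty]$.

*There are no jumps.* For a.e. $x$, the difference $f^+(\theta)-f^-(\theta)$ has constant sign in $\xi$. Take the jump of (3) with $\varphi=\phi(x)K_R(\xi)$, and then the supremum over $|\phi|\le1$. This gives
$$\iint K_R|f^+(\theta)-f^-(\theta)|\,dx\,d\xi\le\frac3R\,m(\{|\xi|\le2R\}).$$
By (i), $f^+(\theta)=f^-(\theta)$ almost surely. The jumps of a càdlàg adapted process are exhausted by countably many stopping times. Hence $f^+$ is weak-* continuous and $f^+(0)=f_0$.

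Weak convergence of indicator functions to an indicator function implies convergence in $L^1_{\rm loc}$. So every truncation $[u]_R=\max(-R,\min(u,R))$ is continuous in $L^1(\mathbb T)$.

*The tails are uniformly small.* For $R'\ge2R$ let $\varphi=1_{\xi>0}(1-K_R)K_{R'}$. By (3), the continuous nonnegative process $H_t=\langle f^+(t),\varphi\rangle$ satisfies
$$\mathbb EH_\theta\le\mathbb E\|(u_0-R)^+\|_{L^1}+\epsilon_R+\epsilon_{R'}$$
for all stopping times $\theta\le T$. Stop when $H$ first reaches a level $c>0$, and let $R'\to\infty$. We get
$$c\,\mathbb P\Big(\sup_t\|(u(t)-2R)^+\|_{L^1}>c\Big)\le\mathbb E\|(u_0-R)^+\|_{L^1}+\epsilon_R\longrightarrow0 .$$
The negative tail is handled in the same way with $\bar f$. By monotonicity in $R$, almost surely $[u]_R\to u$ in $L^1(\mathbb T)$ uniformly in time. ∎

Propositions 4 and 5 prove uniqueness, path continuity and part 2 of the Theorem.

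They also show that $m$ is predictable and determined by $u$. Given $\phi\in C_c^\infty(\mathbb T\times\mathbb R)$, use $\varphi=K_R(\xi)\int_{-\infty}^\xi\phi(x,\zeta)\,d\zeta$ in (3) and let $R\to\infty$. By (i), $m(1_{[0,t]}\phi)$ is a limit, in probability and uniformly in $t$, of continuous adapted processes determined by $u$.

## 6. Existence

We construct a generalized kinetic solution. By Proposition 5 it is then a kinetic solution.

### Step 1: approximate equations

Choose $B_n\in C_c^\infty$ converging to $B$ locally uniformly, $S_n\in C_c^\infty$ converging to $S$ in $L^2_{\rm loc}$, and smooth $V_n$ converging to $V$ in $H^1$. Put $\sigma_n=V_nS_n$ and $A_n=\sigma_n\sigma_n^{\mathsf T}$. Then $\sigma_n\to\sigma$ and $A_n\to A$ in $L^1_{\rm loc}(\mathbb T\times\mathbb R)$, together with their first $x$-derivatives.

Let $g_n$ be the mollification in $\xi$, at scale $1/n$, of $g(x,[\xi]_n)$. By (H3), $g_n$ is Lipschitz in $\xi$ uniformly in $x$, and $|g_n|^2\le\lambda+2L+2L\xi^2$. Also $g_n-g\to0$ uniformly on each set $\mathbb T\times[-R,R]$.

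Following an idea of [HZ], we mollify the argument of the diffusion matrix. For $\eta>0$ let
$$\mathcal Av=\operatorname{div}\big(A_n(x,\varrho_\eta*v)\nabla v+\tfrac1n\nabla v-B_n(v)\big),$$
and consider
$$du_n=\mathcal Au_n\,dt+\sum_k g_{n,k}(x,u_n)\,d\beta_k,\qquad u_n(0)=[u_0]_n.\tag{10}$$

The map $\mathcal A:H^1\to H^{-1}$ is continuous and has linear growth. It is coercive:
$$\langle\mathcal Av,v\rangle\le-\tfrac1n\|\nabla v\|_{L^2}^2.$$
Since $\|\varrho_\eta*v\|_\infty\le C_\eta\|v\|_{L^2}$, Young's inequality gives local monotonicity:
$$\langle\mathcal Av-\mathcal Av',v-v'\rangle\le C_{n,\eta}\big(1+\|v'\|_{H^1}^2\big)\|v-v'\|_{L^2}^2 .$$
The noise is Lipschitz from $L^2$ to $\ell^2(L^2)$.

Under these conditions, the theorem of Liu and Röckner [LR, Theorem 1.1] gives an adapted solution of (10) on the given basis. It belongs to $L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times[0,T];H^1)$. For such solutions, Itô's formula holds for $\int\phi(x)\Theta(u_n)\,dx$ whenever $\phi\in C^1$, $\Theta\in C^2$ and $\Theta''$ is bounded [DHV, Proposition A.1].

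Put $\tilde u_n=\varrho_\eta*u_n$ and
$$f_n=1_{u_n>\xi},\qquad \nu^n=\delta_{u_n},\qquad h_n=\sigma_n(x,\tilde u_n)^{\mathsf T}\nabla u_n,\qquad m_n=\big(|h_n|^2+\tfrac1n|\nabla u_n|^2\big)\nu^n .$$

### Step 2: estimates

Itô's formula gives
$$\begin{aligned}\int\Theta(u_n(t))\,dx+m_n(1_{[0,t]}\Theta'')={}&\int\Theta([u_0]_n)\,dx+\frac12\int_0^t\nu_s^n(\Theta''|g_n|^2)\,ds\\&+\sum_k\int_0^t\nu_s^n(\Theta'g_{n,k})\,d\beta_k .\end{aligned}\tag{11}$$

With $\Theta=\xi^2$ we get $\mathbb E\int_0^T\|\nabla u_n\|_{L^2}^2\,dt\le C_n$, independently of $\eta$. Also $\|\tilde u_n-u_n\|_{L^2}\le\eta\|\nabla u_n\|_{L^2}$. We can therefore fix $\eta=\eta_n$ so small that
$$\mathbb E\int_0^T\!\!\int\big(|A_n(x,\tilde u_n)-A_n(x,u_n)|+|\sigma_n(x,\tilde u_n)-\sigma_n(x,u_n)|\big)|\nabla u_n|\,dx\,dt\le\frac1n.\tag{12}$$

Next take $\Theta_R=\sqrt{R^2+\xi^2}-R$ with $R\ge1$. It satisfies $\Theta_R''\le1/R$ and $\xi^2\Theta_R''\le2\Theta_R$, and $\Theta_R''\ge1/(3R)$ on $[-R,R]$. By (11) and Gronwall's lemma,
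$$\sup_t\mathbb E\int\Theta_R(u_n(t))\,dx+\frac1R\,\mathbb E\,m_n(\{|\xi|\le R\})\le C\Big(\mathbb E\int\Theta_R(u_0)\,dx+\frac1R\Big).\tag{13}$$
The constant is independent of $n$ and $R$. The right side tends to $0$ as $R\to\infty$, by dominated convergence.

### Step 3: two linear relations

For $v\in H^1$ and $G\in C_c^\infty(\mathbb T\times\mathbb R;\mathbb R^N)$, the chain rule gives
$$\langle1_{v>\xi},\operatorname{div}G\rangle=-\int G(x,v)\cdot\nabla v\,dx.\tag{14}$$

Apply Itô's formula to $\langle f_n,\varphi\rangle$, first for product test functions and then by density. Use (12) to replace $\tilde u_n$ by $u_n$ in the term containing $\nabla\varphi$, and then use (14). The added viscosity contributes $\frac1n\langle f_n,\operatorname{div}\nabla\varphi\rangle$, in addition to its part of $m_n$. By the convergence of the coefficients we obtain:

**(A)** For each $\varphi$, the pair $(f_n,m_n)$ satisfies (3) with the original coefficients and datum, up to an error that tends to $0$ in $L^1(\Omega\times[0,T])$.

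Next, combine (12), (14) and the inequality $2\chi\phi\cdot h_n\le\chi^2|h_n|^2+|\phi|^2$. This gives:

**(B)** For $\chi\in C_c^\infty(\mathcal O)$ and $\phi\in C_c^\infty(\mathcal O;\mathbb R^d)$,
$$-2\int_0^T\langle f_n,\operatorname{div}(\sigma\chi\phi)\rangle\,dt\le m_n(\chi^2)+\nu^n(|\phi|^2),$$
up to an error that tends to $0$ in $L^1(\Omega)$.

Both relations are affine in $(f_n,\nu^n,m_n)$. They therefore also hold for the Cesàro means of any subsequence.

### Step 4: passage to the limit

We use Komlós' theorem [Ko]: a bounded sequence in $L^1$ of a finite measure space has a subsequence such that the Cesàro means of every further subsequence converge a.e. to the same integrable limit.

Apply it to $f_n$, with the weight $e^{-|\xi|}$. Apply it also to $m_n(\phi_j)$, where $(\phi_j)$ is a countable dense family in $C_c(\mathcal O)$ containing the cutoffs $K_R$ for integer $R$. These sequences are bounded in $L^1(\Omega)$ by (13). A diagonal argument gives Cesàro means $(\hat f_n,\hat\nu^n,\hat m_n)$ such that
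$$\hat f_n\to f\ \text{ a.e.},\qquad \hat m_n\to m\ \text{ vaguely, almost surely.}$$

We may take $f$ predictable, and nonincreasing and right-continuous in $\xi$. By (13) with $R=1$ and Fatou's lemma,
$$\mathbb E\int_{\mathcal O}|f-1_{\xi<0}|\,d\xi\,dx\,dt<\infty .$$
After a change on a null set, $f=\nu_{t,x}((\xi,\infty))$ for probability measures with $\mathbb E\,\nu(|\xi|)<\infty$. Also $\hat\nu^n_{t,x}\to\nu_{t,x}$ weakly for a.e. $(\omega,t,x)$. Fatou's lemma and (13) give $\mathbb E\,m(\{|\xi|<R\})=o(R)$. This proves (i).

Every term in (A) converges in measure on $\Omega\times[0,T]$. The term containing $\hat m_n$ converges almost surely for all but countably many $t$. The others converge by dominated convergence and Itô's isometry, since $B$ and $g$ are continuous in $\xi$. This proves (iii).

It remains to prove (ii). Relation (B) passes to the limit almost surely, for fixed $\chi$ and $\phi$. It then holds for simple random test functions, that is, finite sums $\sum_j1_{E_j}(\omega)\phi_j$. Let $\mu=\mathbb P(d\omega)\,\nu$, a finite measure on $\Omega\times\mathcal O$, and put
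$$\Gamma(\phi)=-\mathbb E\int_0^T\langle f,\operatorname{div}(\sigma\phi)\rangle\,dt .$$
For simple random $\chi$ and $\phi$ we obtain
$$2\Gamma(\chi\phi)\le\mathbb E\,m(\chi^2)+\|\phi\|_{L^2(\mu)}^2.\tag{15}$$

Take $\chi=K_R$. Then (15) shows that $\Gamma$ is bounded for the $L^2(\mu)$ norm on test functions supported in $|\xi|<R$. These are dense in $L^2(\mu|_{\{|\xi|<R\}})$. The Riesz representation theorem gives a function $h$, square integrable on each such strip, with $\Gamma(\phi)=\int h\cdot\phi\,d\mu$. This is (2).

Finally, let $\phi\to\chi h$ in $L^2(\mu)$ in (15). We get
$$\mathbb E\,\nu(\chi^2|h|^2)\le\mathbb E\,m(\chi^2).$$
Take $\chi=1_E\chi_0$, with $E$ an arbitrary event and $\chi_0$ in a countable dense family. This yields $|h|^2\nu\le m$ almost surely. So (ii) holds, and part 1 of the Theorem is proved.

### Step 5: higher moments

Let $\lambda$ be bounded and $p\ge2$. In (11) take $\Theta$ defined by
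$$\Theta(0)=1,\qquad\Theta'(0)=0,\qquad\Theta''=(1+\min(\xi^2,j))^{(p-2)/2}.$$
Uniformly in $j$, we have $(1+\xi^2)\Theta''+(1+|\xi|)|\Theta'|\le C_p\Theta$. With $H_t=\int\Theta(u_n(t))\,dx$, the drift in (11) is therefore at most $CH_t$. The quadratic variation of the martingale has density at most $CH_t^2$.

The Gronwall, Burkholder–Davis–Gundy and Young inequalities give
$$\mathbb E\sup_tH_t+\mathbb E\,m_n(\Theta'')\le C\big(1+\mathbb E\|u_0\|_{L^p}^p\big).$$
Letting $j\to\infty$ gives the estimate of part 3 for $(u_n,m_n)$, uniformly in $n$.

The bound for $m$ follows from Fatou's lemma. For $u$, relabel the subsequence chosen in Step 4. For a.e. $(\omega,t)$,
$$\|u(t)\|_{L^p}^p\le\liminf_n\hat\nu_t^n(|\xi|^p)\le\liminf_n\frac1n\sum_{i=1}^n\sup_s\|u_i(s)\|_{L^p}^p .$$
By continuity in $L^1$, the resulting bound on $\|u(t)\|_{L^p}^p$ holds for all $t$. Taking expectations and using Fatou's lemma completes the proof of the Theorem. ∎
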